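\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Sharp comparison theorems]{Sharp comparison theorems for canonical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a conjecture of Remling and Scarbrough: deleting the off-diagonal entries of a suitably normalized canonical system never moves the essential spectrum closer to zero. More generally, the inverse squares of the eigenvalues satisfy a majorization inequality. We also find, for every $p>1$, the optimal constants in both directions when the Schatten $p$-norms of the inverses of the two systems are compared.
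\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with \textit{canonical systems}
\begin{equation}
\label{can}
Ju'(x)=-zH(x)u(x),\quad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad H=\begin{pmatrix}a&b\\b&c\end{pmatrix},
\end{equation}
on $x\in[0,\infty)$. The entries of $H$ are real and measurable, $H(x)\ge0$, and $\tr H(x)=1$. With the boundary condition $u_1(0)=0$, equation \eqref{can} defines a self-adjoint relation $\mathcal S$ in $L^2_H(0,\infty)$; see \cite{Rembook}. By the spectrum of $H$ we mean that of the operator part of $\mathcal S$. The essential spectrum does not depend on the boundary condition, and we put
\[
M_\pm(H)=\min\{t\ge0:\pm t\in\sigma_{ess}(H)\},\quad M(H)=\min\{M_+(H),M_-(H)\},
\]
with $\min\emptyset=\infty$.

\textit{We assume throughout that $a\in L^1(0,\infty)$.} This is the normalization of \cite{RS2,RW}. If $M(H)>0$, it can always be achieved by conjugating $H$ with a constant rotation. It also ensures that $0$ is not an eigenvalue.

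We want to compare $H$ with its diagonal part $H_d=\diag(a,c)$. Romanov and Woracek \cite{RW} discovered that $H$ has discrete spectrum precisely when $H_d$ does. Remling and Scarbrough \cite[Theorem 1.1]{RS2} then proved that
\[
\frac12M(H_d)\le M(H)\le\frac{2}{3-\sqrt5}\,M(H_d).
\]
They showed that $1/2$ is optimal and conjectured that the constant on the right can be replaced by $1$. We know of no later improvement. Our first result confirms the conjecture.

\begin{Theorem}
\label{T1}
We have
\[
\frac12M(H_d)\le M(H)\le M(H_d),
\]
and every number in $[1/2,1]$ occurs as a ratio $M(H)/M(H_d)$.
\end{Theorem}

In combination with \cite[Theorem 1.3]{RS2}, this gives
\[
\frac1{4\sqrt A}\le M(H)\le\frac1{\sqrt A},\qquad A=\limsup_{x\to\infty}x\int_x^\infty a(s)\,ds,
\]
whatever the off-diagonal entry may be. The upper bound of Theorem \ref{T1} improves when the gap around zero is not symmetric.

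\begin{Theorem}
\label{T2}
Assume that $M(H)>0$.

(a) We have
\[
\frac{2}{M(H_d)^2}\le\frac1{M_+(H)^2}+\frac1{M_-(H)^2}.
\]

(b) If $M_+(H)=\infty$ or $M_-(H)=\infty$, then $M(H)\le(2/\pi)M(H_d)$. The constant $2/\pi$ is optimal.
\end{Theorem}

So $M(H)=M(H_d)$ forces $M_+(H)=M_-(H)$. Part (b) shows that (a) is not always best possible, and we do not determine the exact joint range of the three quantities.

Theorem \ref{T1} is a limiting case of a statement about all eigenvalues in the gap. If $M(H)>0$, let $\lambda_1(H)\le\lambda_2(H)\le\ldots$ be the absolute values of the eigenvalues in $(-M(H),M(H))$, with repetitions. If there are only finitely many, we give the remaining terms the value $M(H)$. In all cases, $\lambda_n(H)\to M(H)$.

\begin{Theorem}
\label{T3}
Assume that $M(H)>0$. Then, for every $N\ge1$,
\[
\sum_{n=1}^N\lambda_n(H_d)^{-2}\le\sum_{n=1}^N\lambda_n(H)^{-2}.
\]
\end{Theorem}

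Now suppose that the spectrum is discrete, and let
\[
\zeta_p(H)=\sum_{n\ge1}\lambda_n(H)^{-p}\in[0,\infty].
\]
Romanov and Woracek \cite{RW} proved that for $p>1$, the sums $\zeta_p(H)$ and $\zeta_p(H_d)$ are finite simultaneously; the case $p=2$ goes back to \cite{KW}. We obtain the sharp quantitative form of this result for all these $p$.

\begin{Theorem}
\label{T4}
Assume that $\sigma_{ess}(H)=\emptyset$, and let
\[
C_p=\frac{\sqrt\pi\,\Gamma(p-\frac12)}{\Gamma(\frac{p+1}2)\Gamma(\frac{p-1}2)}.
\]
Then
\begin{align*}
\zeta_p(H_d)&\le\zeta_p(H)\le C_p\,\zeta_p(H_d)&&(2\le p<\infty),\\
C_p\,\zeta_p(H_d)&\le\zeta_p(H)\le\zeta_p(H_d)&&(1<p\le2),
\end{align*}
and all four constants are optimal. For $0<p\le1$, the bound $\zeta_p(H)\le\zeta_p(H_d)$ remains true, but no reverse bound holds.
\end{Theorem}

For example, $C_2=1$, $C_3=3\pi/4$, $C_4=5$. Since $C_p^{1/p}\to2$, the constants of Theorem \ref{T1} reappear at $p=\infty$.

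The argument of \cite{RW} uses Matsaev's theorem, which compares the real and imaginary parts of an arbitrary Volterra operator \cite{GK}. The optimal constants in that theorem are treated in the recent preprint \cite{Long}. They exceed $1$ for $p\ne2$ and are unbounded as $p\to\infty$, so they cannot give the results above. We use instead a commutation relation, $[B,V]=V^2$, which the Volterra operator of a canonical system satisfies. Our way of turning commutator identities into differential inequalities for traces is in the spirit of Harrell and Stubbe \cite{HS}.

Section 2 collects what we need from oscillation theory. In Section 3 we prove the inequalities of Theorems \ref{T1} and \ref{T2}(b). Section 4 discusses the resolvent and proves Theorems \ref{T2}(a) and \ref{T3}. The inequalities of Theorem \ref{T4} occupy Section 5, and the examples of Section 6 establish all claims of optimality.

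\section{Oscillation theory}
The Pr\"ufer angle of a real solution of \eqref{can} at $z=t\in\R$ obeys
\begin{equation}
\label{ot}
\theta'=t(a\cos^2\theta+2b\sin\theta\cos\theta+c\sin^2\theta).
\end{equation}
This equation is called \textit{oscillatory} if its solutions are unbounded. We use the following facts from \cite{RS1}, as summarized in \cite[Section 2]{RS2}. We have $M(H)=0$ if and only if \eqref{ot} is oscillatory for all $t>0$ or for all $t<0$. If $M(H)>0$, then the equation at $\pm t$ is non-oscillatory for $0<t<M_\pm(H)$ and oscillatory for $t>M_\pm(H)$. For $H_d$, the equations at $t$ and $-t$ are equivalent, via $\theta\mapsto-\theta$.

It will be convenient to work with Riccati equations.

\begin{Lemma}
\label{Lric}
Fix $t>0$ and a sign. If \eqref{ot} is non-oscillatory at $\pm t$, then
\[
-v'=t(a\mp2bv+cv^2)
\]
has a positive solution on some half line. Conversely, if a positive, locally absolutely continuous function satisfies this relation with $\ge$ in place of $=$ on a half line, then \eqref{ot} is non-oscillatory at $\pm t$.
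\end{Lemma}
\begin{proof}
Changing the signs of $\theta$ and $b$ reduces matters to the upper sign. Let $\theta$ be a bounded solution. It is increasing, and
\[
\theta'\ge t\left(\tfrac12c\sin^2\theta-a\right).
\]
Since $a\in L^1$ and $c\notin L^1$, its limit is a multiple of $\pi$, which we may take to be $0$. If $\theta<0$ throughout, then $v=-\tan\theta$ works for large $x$. Otherwise $\theta=0$ eventually. Then $a=b=0$, $c=1$ almost everywhere on a half line, and we take $v=1/(tx)$.

For the converse, $-\arctan v$ is a bounded supersolution of \eqref{ot}, and the comparison principle \cite[Section III.4]{Hart} applies.
\end{proof}

\section{Comparison results}
\begin{proof}[Proof of Theorem \ref{T1}]
Let $0<t<M(H)$. By Lemma \ref{Lric}, there are $v,w>0$ on a half line with
\[
-\frac{v'}v=t\left(\frac av-2b+cv\right),\qquad-\frac{w'}w=t\left(\frac aw+2b+cw\right).
\]
When we add these equations, $b$ drops out. Hence the geometric mean $r=\sqrt{vw}$ satisfies
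\[
-r'=t\,\frac{v+w}{2\sqrt{vw}}\,(a+cr^2)\ge t(a+cr^2).
\]
The diagonal system is therefore non-oscillatory at $t$, and $M(H_d)\ge t$. This proves the second inequality.

For the first one, we recall the argument of \cite{RS2}. If $0<2t<M(H_d)$, there is an $r>0$ with
\[
-r'=2t(a+cr^2)\ge t(a\mp2br+cr^2),
\]
so $M(H)\ge t$. The possible ratios are discussed in Section 6.
\end{proof}

From now on, $\xi(x),\eta(x)\in\R^2$ denote the two columns of $H(x)^{1/2}$. Thus $|\xi|^2=a$, $\xi^*\eta=b$, $|\eta|^2=c$.

\begin{proof}[Proof of Theorem \ref{T2}(b)]
Replacing $b$ by $-b$ reflects the spectrum, so we may assume that $M_-(H)=\infty$. In place of the geometric mean, we use
\[
R(v,w)=w\tan\frac{\pi v}{2(v+w)}\qquad(v,w>0).
\]
Its partial derivatives satisfy
\begin{equation}
\label{R}
(v+w)^2R_v=\frac\pi2(w^2+R^2),\qquad(v+w)^2R_w\ge\delta(v^2+R^2)
\end{equation}
for some $\delta>0$. The first formula is immediate. To check the second, we may assume that $v+w=1$, by homogeneity. Then
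\[
R_w=\frac{\sin\pi v-\pi v(1-v)}{2\cos^2(\pi v/2)}>0,
\]
and $R_w/(v^2+R^2)$ has the positive limit $2\pi/(4+\pi^2)$ at both $v=0$ and $v=1$.

Let $0<t<M_+(H)$, $\varepsilon>0$, and $s=\pi t/(2\delta\varepsilon)$. Lemma \ref{Lric}, at $t$ and at $-s$, provides $v,w>0$ with
\[
-v'=t|P|^2,\quad-w'=s|Q|^2,\qquad P=\xi-v\eta,\quad Q=\xi+w\eta.
\]
Put $r=R(v,w)$. Then, by \eqref{R},
\begin{align*}
(v+w)^2(a+cr^2)&=|wP+vQ|^2+r^2|Q-P|^2\\
&\le(1+\varepsilon)\left[(w^2+r^2)|P|^2+\varepsilon^{-1}(v^2+r^2)|Q|^2\right]\\
&\le\frac{2(1+\varepsilon)}{\pi t}\,(v+w)^2(-r').
\end{align*}
Lemma \ref{Lric} now shows that $M(H_d)\ge\pi t/(2+2\varepsilon)$. Let $\varepsilon\to0$ and $t\to M_+(H)$.
\end{proof}

\section{The resolvent}
Assume that $M(H)>0$. Then $M(H_d)>0$ by Theorem \ref{T1}, so $x\int_x^\infty a$ is bounded, by \cite[Theorem 1.3]{RS2}. The Hardy operator
\[
(V_0f)(x)=\sqrt{a(x)}\int_0^x\sqrt{c(y)}\,f(y)\,dy
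\]
is bounded on $L^2(0,\infty)$ if and only if $\sup_x\int_x^\infty a\int_0^xc<\infty$ \cite{Muck}, so it is bounded here. On $L^2((0,\infty);\C^2)$, define
\[
(Vf)(x)=\xi(x)\int_0^x\eta(y)^*f(y)\,dy,\quad K=V+V^*,\quad L=i(V-V^*).
\]
We have $V=I_1V_0I_2^*$, where the isometries $I_1,I_2$ multiply by unit vectors in the directions of $\xi,\eta$. So $V$ is bounded, and $|V|,|V^*|,|V_0|,|V_0^*|$ are unitarily equivalent up to their kernels.

The solution of $Ju'=-Hf$ with $u_1(0)=0$, $u_2(\infty)=0$ satisfies $H^{1/2}u=-KH^{1/2}f$. It follows that $\mathcal S^{-1}$ is unitarily equivalent to $-K$, up to a kernel; see \cite{KW} and \cite[Section 2]{RW}. For $H_d$, the operator $K$ becomes $\left(\begin{smallmatrix}0&V_0\\V_0^*&0\end{smallmatrix}\right)$. Denoting by $\mu_1\ge\mu_2\ge\ldots$ the max-min values of a bounded non-negative operator, we thus have
\begin{equation}
\label{mu}
\lambda_n(H)^{-2}=\mu_n(K^2),\qquad\lambda_n(H_d)^{-2}=\mu_n(V^*V\oplus VV^*).
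\end{equation}

The key observation is that $L$ also describes the diagonal system. We write $B$ for (multiplication by) $B(x)=\int_0^xb(s)\,ds$.

\begin{Lemma}
\label{LL}
For every $s>0$, the spectral subspaces of $L$, $-L$, and $|V|$ for the interval $(s,\infty)$ have the same dimension. In particular,
\[
\mu_n(L^2)=\lambda_n(H_d)^{-2},\qquad\|L\|_{ess}=\|V\|_{ess}=1/M(H_d).
\]
\end{Lemma}
\begin{proof}
For real $t\ne0$, let $V_t=e^{itB}Ve^{-itB}$. Since $\eta^*\xi=B'$, both $V_tV$ and $VV_t$ have the kernel
\[
\frac{e^{it(B(x)-B(y))}-1}{it}\,\xi(x)\eta(y)^*\qquad(y<x).
\]
Hence $V_t-V=itV_tV=itVV_t$. This says that $1-itV$ is invertible, with inverse $1+itV_t$, and that $V_t(1-itV)=V$. Therefore
\[
1-tL=(1-itV)^*(1-t^2V_t^*V_t)(1-itV).
\]
The maximal dimension of a subspace on which a form is negative is invariant under congruence, and $V_t$ is unitarily equivalent to $V$. Taking $t=\pm1/s$ gives the first claim. The others follow from \eqref{mu}.
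\end{proof}

Both proofs below combine this with the identity
\begin{equation}
\label{par}
K^2+L^2=2(V^*V+VV^*).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}]
For $T\ge0$, the sum $\Sigma_N(T)=\sum_{n\le N}\mu_n(T)$ is the supremum of $\tr PT$ over the orthogonal projections $P$ of rank at most $N$. So $\Sigma_N$ is subadditive. We also have the standard inequality
\[
\Sigma_N(T_1\oplus T_2)=\max_{0\le j\le N}\left(\Sigma_j(T_1)+\Sigma_{N-j}(T_2)\right)\le\Sigma_N(T_1+T_2),
\]
because subspaces of dimensions $j$ and $N-j$ together span at most $N$ dimensions. By Lemma \ref{LL} and \eqref{par},
\[
2\Sigma_N(L^2)=2\Sigma_N(V^*V\oplus VV^*)\le\Sigma_N(K^2+L^2)\le\Sigma_N(K^2)+\Sigma_N(L^2).
\]
Thus $\Sigma_N(L^2)\le\Sigma_N(K^2)$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(a)]
The essential spectrum of $K$ lies in $[-1/M_+,1/M_-]$. Write this interval as $[m-h,m+h]$. From $(V-m)(V-m)^*\ge0$ we get $VV^*\ge mK-m^2$, so \eqref{par} yields
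\[
2V^*V\le L^2+(K-m)^2+m^2.
\]
Take essential norms and use Lemma \ref{LL}. The result is
\[
M(H_d)^{-2}\le h^2+m^2=\tfrac12\left(M_+^{-2}+M_-^{-2}\right).\qedhere
\]
\end{proof}

\section{Bounds on $\zeta_p(H)$}
We now prove the inequalities of Theorem \ref{T4}. By Section 4,
\[
\zeta_p(H)=\tr|K|^p,\qquad\zeta_p(H_d)=2\tr|V|^p=\tr|L|^p.
\]
Replacing $H$ by $\diag(0,1)$ on $(\ell,\infty)$ compresses $K$ and $V$ to $L^2(0,\ell)$. The singular values of the compressions increase to those of $K$ and $V$ as $\ell\to\infty$. So we may and will work on a bounded interval $(0,\ell)$.

Then $V$ is quasinilpotent, and its singular values are $O(1/n)$, since $a,c\le1$. The operator $B$ is bounded, and a comparison of kernels shows that
\begin{equation}
\label{comm}
[B,V]=V^2,\qquad[B,V^*]=-V^{*2}.
\end{equation}
The kernels of $V$ and $V^*$ have disjoint supports, so
\begin{equation}
\label{two}
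\zeta_2(H)=\zeta_2(H_d).
\end{equation}
This settles $p=2$.

We write $\phi[x,y]=(\phi(x)-\phi(y))/(x-y)$, with $\phi[x,x]=\phi'(x)$, and we will twice use that
\begin{equation}
\label{trap}
\phi[x,y]\le\tfrac12\left(\phi'(x)+\phi'(y)\right)\quad\text{if $\phi'$ is convex.}
\end{equation}

\begin{proof}[Proof of the bounds with constant $1$]
Theorem \ref{T3} implies that
\[
\sum_n\left(\lambda_n(H_d)^{-2}-s\right)_+\le\sum_n\left(\lambda_n(H)^{-2}-s\right)_+\qquad(s>0).
\]
By \eqref{two}, the opposite inequality holds for the sums $\sum\min\{\lambda_n^{-2},s\}$. Now integrate against $s^{p/2-2}\,ds$. The first inequality gives the claim for $p>2$, and the second gives it for $0<p<2$.
\end{proof}

\begin{proof}[Proof of the bound with constant $C_p$, for $p\ge3$]
Let
\[
K_\theta=e^{i\theta}V+e^{-i\theta}V^*,\quad L_\theta=\frac{dK_\theta}{d\theta},\quad G(\theta)=\tr|K_\theta|^p.
\]
Then $G(\pi)=\zeta_p(H)$ and $G(\pi/2)=\zeta_p(H_d)$. As $V$ has a real kernel, $G(\pi-\theta)=G(\theta)$.

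Let $k_j$ be the eigenvalues of $K_\theta$, and let $L_{ij}$ be the matrix of $L_\theta$ in an orthonormal basis of eigenvectors. If $f\in C^2$ and $f(0)=f'(0)=0$, then the first two derivatives of $\tr f(K_\theta)$ are
\[
\tr f'(K_\theta)L_\theta\quad\text{and}\quad\sum_{i,j}f'[k_i,k_j]\,|L_{ij}|^2-\sum_jk_jf'(k_j).
\]
For polynomials this is a direct calculation. The general case follows by approximating $f''$ uniformly, since $V$ is a Hilbert-Schmidt operator. For $f(x)=|x|^p$, the function $f''$ is convex, so \eqref{trap} gives
\[
G''\le p(p-1)\tr\left(|K_\theta|^{p-2}L_\theta^2\right)-pG.
\]

To evaluate this trace, insert $2e^{i\theta}V=K_\theta-iL_\theta$ into \eqref{comm}. We obtain
\[
2i[B,K_\theta]=(K_\theta^2-L_\theta^2)\sin\theta+(K_\theta L_\theta+L_\theta K_\theta)\cos\theta.
\]
After multiplication by $|K_\theta|^{p-2}$, the left-hand side has trace zero. Hence $\tr(|K_\theta|^{p-2}L_\theta^2)=G+(2/p)G'\cot\theta$, and we arrive at
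\begin{equation}
\label{G}
(wG')'\le p(p-2)\,wG,\qquad w=(\sin\theta)^{2-2p},\quad0<\theta<\pi.
\end{equation}

The corresponding equation is solved by
\[
G_0(\theta)={}_2F_1\left(-\tfrac p2,1-\tfrac p2;\tfrac12;\cos^2\theta\right).
\]
We have $G_0(\pi/2)=1$ and $G_0'(\pi/2)=0$, so the equation shows that $G_0\ge1$. By Gauss's summation formula, $G_0(\pi)=C_p$. The function $w(G'G_0-GG_0')$ vanishes at $\pi/2$ and is decreasing, by \eqref{G}. Thus $G/G_0$ decreases on $[\pi/2,\pi]$, and $G(\pi)\le C_pG(\pi/2)$.
\end{proof}

For $p<3$ the convexity just used is lost, and we need a different family of operators. For $t>0$, put
\[
T=1+t^2V^*V,\quad X=tT^{-1}L,\quad Y=tT^{-1}K,\quad Z=2T^{-1}-1.
\]
The operators $X,Y,Z$ are self-adjoint for the scalar product $\langle\cdot,T\cdot\rangle$. Choose a basis $\psi_j$, orthonormal for this product, with $Y\psi_j=y_j\psi_j$. Matrix elements will refer to this basis and this product.

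Since $Y$ is similar to $tT^{-1/2}KT^{-1/2}$, the $n$th largest of the $|y_j|$ lies between $t/(\|T\|\lambda_n(H))$ and $t/\lambda_n(H)$. Moreover,
\begin{equation}
\label{fact}
T(1\pm Y)=(1\pm tV)^*(1\pm tV).
\end{equation}
This shows that $|y_j|<1$, and also that
\begin{equation}
\label{det}
\sum_j\log(1-y_j^2)=-2\tr\log T.
\end{equation}
Indeed, for nilpotent $V$ of finite rank, \eqref{det} follows by taking determinants in \eqref{fact}. Our $V$ is a Hilbert-Schmidt limit of such operators: approximate its kernel by step functions supported strictly below the diagonal. Both sides of \eqref{det} are continuous under this limit.

We write $D=t\,d/dt$.

\begin{Lemma}
\label{LD}
Let $f\in C^1(-1,1)$ be $C^2$ away from $0$, with $f(0)=f'(0)=0$ and $f''(y)=o(|y|^{r-2})$ as $y\to0$, for some $1<r<2$. Put $g(y)=y(1-y^2)f'(y)$, and assume that $(yg)'$ is convex. Then $F(t)=\sum f(y_j)$ is a $C^2$ function,
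\begin{equation}
\label{DF}
DF=\sum_jy_jf'(y_j)Z_{jj},
\end{equation}
and
\[
(D^2-D)F\le\sum_j\left(y_jg'(y_j)-g(y_j)\right).
\]
\end{Lemma}
\begin{proof}
Differentiation gives $DY=ZY$ and $DZ=Z^2-1$. Next, let $A=B+V$. By \eqref{comm},
\[
A^*K=KA,\quad A^*T-TA=iL,\quad A^*L-LA=2iV^*V.
\]
The middle identity gives $T^{-1}A^*-AT^{-1}=iT^{-1}LT^{-1}$, and it follows that
\[
it[A,Y]=XY,\qquad it[A,X]=X^2+Z-1.
\]

Consider first $f(y)=y^n$, $n\ge2$. Then $DF=n\tr ZY^n$, which is \eqref{DF}. Differentiating again, and expanding the identity $\tr[A,XY^n]=0$, we find that
\begin{align*}
\frac1nD^2F&=\sum_{k=0}^n\tr ZY^kZY^{n-k}-F,\\
-\frac1nDF&=\sum_{k=0}^n\tr XY^kXY^{n-k}-F.
\end{align*}
Add these, and put $W=Z+iX$, $\phi(y)=y^2f'(y)=ny^{n+1}$. Since $\phi[y_i,y_j]$ is symmetric in $i,j$, the result is
\begin{equation}
\label{W}
(D^2-D)F=\sum_{i,j}\phi[y_i,y_j]\,|W_{ij}|^2-2\sum_jy_jf'(y_j).
\end{equation}

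Now $TW=(1+tV)^*(1-tV)$. By \eqref{fact}, for either sign, the vectors $(1\pm y_j)^{-1/2}(1\pm tV)\psi_j$ form an orthonormal basis for the original scalar product. Therefore
\[
|W_{ij}|^2=(1+y_i)(1-y_j)\,m_{ij},
\]
where the $m_{ij}$ are the squared moduli of the entries of a unitary matrix. In particular, $m_{ij}\ge0$, and all row and column sums equal $1$. Let $\Theta=yg=(1-y^2)\phi$. Then
\[
(1+x)(1-y)\phi[x,y]=\Theta[x,y]+(1+x)\phi(x)-(1-y)\phi(y),
\]
so \eqref{W} becomes
\begin{equation}
\label{id}
(D^2-D)F=\sum_{i,j}m_{ij}\Theta[y_i,y_j]-2\sum_jg(y_j).
\end{equation}

By linearity, \eqref{DF} and \eqref{id} hold for all polynomials with $f(0)=f'(0)=0$. For $t$ in a compact subset of $(0,\infty)$, the $y_j$ stay in a compact interval $I\subset(-1,1)$, and $\sum|y_j|^r$ is bounded. So $F$ and the right-hand sides of \eqref{DF}, \eqref{id} are bounded by a constant times $\sup_I|y|^{2-r}|f''(y)|$. The given $f$ is a limit of polynomials in this norm (cut off $f''$ near $0$, then use the Weierstrass theorem). Hence $F\in C^2$, and both identities hold for $f$.

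Finally, \eqref{trap} bounds the double sum in \eqref{id} by $\sum\Theta'(y_j)$, and $\Theta'-2g=yg'-g$.
\end{proof}

We now construct the function to which this will be applied. Let $1<p<3$, $p\ne2$, and put $q=p(p-1)$, $\epsilon=\sgn(2-p)$. Define
\begin{gather*}
\gamma(m)=\frac{\Gamma(\frac m2)\Gamma(\frac{m-1}2)}{\Gamma(\frac{m+2-p}2)\Gamma(\frac{m+1+p}2)},\\
g(y)=\epsilon\sum_{j\ge0}\left(\gamma(p+2j)|y|^{p+2j}-\gamma(2+2j)y^{2+2j}\right).
\end{gather*}
We have $\gamma(m)\sim4/m^2$ and $((m+2)(m+1)-q)\gamma(m+2)=m(m-1)\gamma(m)$. This recursion shows that, for $0<|y|<1$,
\begin{equation}
\label{g}
y^2(1-y^2)g''=qg-2\kappa y^2,
\end{equation}
where
\[
\kappa=\frac\epsilon2(2-q)\gamma(2)=\frac{2\sqrt\pi\,\epsilon}{\Gamma(1-\frac p2)\Gamma(\frac{p+1}2)}>0.
\]

\begin{Lemma}
\label{Lg}
The function $(yg)'$ is convex on $(-1,1)$.
\end{Lemma}
\begin{proof}
We first check that $g\in C^\infty(0,1]$. It is continuous on $[0,1]$, since the series converges absolutely there. Let $h=qg-2\kappa y^2$. In both series that make up $g''$, the coefficients $m(m-1)\gamma(m)$ tend to $4$. So $(1-y^2)g''\to0$ as $y\to1$, and $h(1)=0$ by \eqref{g}. Also,
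\begin{equation}
\label{h}
h''=qg''-4\kappa=\frac{qh}{y^2(1-y^2)}-4\kappa.
\end{equation}
Two integrations give $h=O((1-y)|\log(1-y)|)$ near $1$. Then $h''$ is integrable near $1$, so $h\in C^1(0,1]$. If $h\in C^n(0,1]$, then $h/(1-y)\in C^{n-1}(0,1]$, and $h\in C^{n+1}(0,1]$ by \eqref{h}. This proves the smoothness.

Put $\chi=y^3g''$, so $h=(1/y-y)\chi$. Then \eqref{h} reads
\[
y^2(1-y^2)\chi''-2y(1+y^2)\chi'-(q-2)\chi=-4\kappa y^3.
\]
Differentiating, we see that $\rho=\chi'$ solves
\[
y^2(1-y^2)\rho''-6y^3\rho'-(q+6y^2)\rho=-12\kappa y^2.
\]
The series shows that $\rho(0+)=0$. Suppose that $\rho$ had a negative minimum on $[0,1]$. At an interior minimum, $\rho'=0$ and $\rho''\ge0$; at a minimum at $y=1$, we have $\rho'\le0$. In both cases the left-hand side would be positive, which is impossible.

So $(yg)'''=\rho/y^2\ge0$ on $(0,1)$. As $(yg)''$ is odd and continuous on $(-1,1)$, it is increasing there.
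\end{proof}

\begin{proof}[Proof of the bound with constant $C_p$, for $1<p<3$, $p\ne2$]
Let
\[
f(y)=\int_0^y\frac{g(s)}{s(1-s^2)}\,ds.
\]
Lemma \ref{LD} applies, with any $1<r<\min\{p,2\}$. Dividing \eqref{g} by $y(1-y^2)$ and integrating, we obtain
\[
yg'-g=qf+\kappa\log(1-y^2).
\]
Since $D^2-D-q=(D-p)(D+p-1)$, Lemma \ref{LD} and \eqref{det} show that $\Phi=(D+p-1)F$ satisfies
\[
(t^{-p}\Phi)'\le-2\kappa\,t^{-p-1}\tr\log(1+t^2V^*V).
\]

We have $|f(y)|\lesssim|y|^r-\log(1-y^2)$, so $F(t)=O(t^r)$ as $t\to\infty$. By the mean value theorem, $DF=O(t^r)$ along some sequence $t\to\infty$. Along this sequence $t^{-p}\Phi\to0$, and hence
\begin{equation}
\label{Phi}
t^{-p}\Phi(t)\ge2\kappa\int_t^\infty\tr\log(1+s^2V^*V)\,s^{-p-1}\,ds.
\end{equation}

Now let $t\to0$. Near $y=0$,
\[
f(y)=\frac{\epsilon\gamma(p)}p|y|^p-\frac{\kappa}{(2-p)(p+1)}\,y^2+O\left(|y|^{2+\min\{p,2\}}\right),
\]
and this expansion may be differentiated. Uniformly in the index, we have $Z_{jj}=1+O(t^2)$, and the $n$th largest $|y_j|$ equals $t(1+O(t^2))/\lambda_n(H)$. By \eqref{DF}, the left-hand side of \eqref{Phi} is thus
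\[
\frac{\epsilon(2p-1)\gamma(p)}p\,\zeta_p(H)-\frac{\kappa t^{2-p}}{2-p}\,\zeta_2(H)+o(1).
\]
The right-hand side is
\[
\frac{\kappa\pi}{p\sin(\pi p/2)}\,\zeta_p(H_d)-\frac{\kappa t^{2-p}}{2-p}\,\zeta_2(H_d)+o(1).
\]
Here we have used that $\pi/(p\sin(\pi p/2))$ is the integral over $(0,\infty)$ of $s^{-p-1}\log(1+s^2)$ if $p<2$, and of $s^{-p-1}(\log(1+s^2)-s^2)$ if $2<p<4$.

The terms with $t^{2-p}$ cancel, by \eqref{two}. Finally,
\[
(2p-1)\gamma(p)=\frac{2\Gamma(\frac p2)\Gamma(\frac{p-1}2)}{\Gamma(p-\frac12)},\qquad\frac{\kappa\pi}{\sin(\pi p/2)}=\frac{2\sqrt\pi\,\epsilon\,\Gamma(\frac p2)}{\Gamma(\frac{p+1}2)}.
\]
We conclude that $\epsilon\,\zeta_p(H)\ge\epsilon\,C_p\,\zeta_p(H_d)$. This is the asserted lower bound if $p<2$, and the asserted upper bound if $p>2$.
\end{proof}

\section{Examples}
The coefficient functions below are not trace normed. A change of the independent variable repairs this without affecting the spectra or the condition $a\in L^1$. All bounds with constant $1$ are attained when $H=H_d$.

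\textit{The ratios in Theorem \ref{T1}.} For $0\le\tau\le1$, let
\begin{equation}
\label{ex}
H(x)=\begin{pmatrix}e^{-2x}&\tau\\\tau&e^{2x}\end{pmatrix}.
\end{equation}
The case $\tau=1$ is essentially the example of \cite[Section 5]{RS2}. The substitution $u=(e^xw_1,e^{-x}w_2)^t$ turns \eqref{can} into
\[
w'=\begin{pmatrix}-1-\tau z&-z\\z&1+\tau z\end{pmatrix}w.
\]
For real $z$, this is oscillatory exactly when $\omega^2:=z^2-(1+\tau z)^2>0$. Hence $M(H)=1/(1+\tau)$ and $M(H_d)=1$, so every ratio in $[1/2,1]$ occurs.

\textit{The constant $C_p$.} Use \eqref{ex} on $(0,\ell)$ and $\diag(0,1)$ on $(\ell,\infty)$. This imposes the boundary condition $u_2(\ell)=0$, and the eigenvalues are the solutions of
\[
\cos\omega\ell+(1+\tau z)\frac{\sin\omega\ell}\omega=0.
\]
For $\tau=0,1$, there are none with $\omega^2\le0$, since then $1+\tau z>0$. The eigenvalues are therefore given by
\begin{align*}
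z&=-\tfrac12(1+\omega^2),&\cot\omega\ell&=\tfrac12(\omega-1/\omega)&&(\tau=1),\\
z&=\pm\sqrt{1+\omega^2},&\cot\omega\ell&=-1/\omega&&(\tau=0).
\end{align*}
Each of the two equations for $\omega$ has exactly one root in every interval $(n\pi/\ell,(n+1)\pi/\ell)$, $n\ge0$. So for $\tau=1$ and $p>1$,
\[
\lim_{\ell\to\infty}\frac{\zeta_p(H)}{\zeta_p(H_d)}=\frac{2^p\int_0^\infty(1+\omega^2)^{-p}\,d\omega}{2\int_0^\infty(1+\omega^2)^{-p/2}\,d\omega}=\frac{2^{p-1}\Gamma(p-\frac12)\Gamma(\frac p2)}{\Gamma(p)\Gamma(\frac{p-1}2)}.
\]
By the duplication formula, this equals $C_p$.

\textit{The case $p\le1$.} The failure of a reverse bound was already noted in \cite{RW}; here is a simple instance. Let $a=b=c=1$ on $(0,1)$ and $H=\diag(0,1)$ on $(1,\infty)$. Up to a zero summand, $V$ is the integration operator $f\mapsto\int_0^xf$ on $L^2(0,1)$. Its singular values are $2/((2n-1)\pi)$, while $K$ is a projection of rank one. So $\zeta_p(H)=1$, but $\zeta_p(H_d)=\infty$ for $p\le1$.

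\textit{The constant $2/\pi$.} We repeat the last example on widely separated scales. Let
\[
H(x)=\begin{pmatrix}1/d_n&1\\1&d_n\end{pmatrix}\quad(n-1<x<n),\qquad d_n=2^{n^2}.
\]
Decompose $V$ according to these intervals. Each diagonal block is a copy of the integration operator, up to a zero summand. The remaining part of $V$ has squared Hilbert-Schmidt norm $\sum_{m<n}d_m/d_n<\infty$. Hence $\sigma_{ess}(K)=\{0,1\}$ and $\|V\|_{ess}=2/\pi$. It follows that $\sigma_{ess}(H)=\{-1\}$ and $M(H_d)=\pi/2$, so equality holds in Theorem \ref{T2}(b).

\end{document}
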